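\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\bb}{\mathcal{B}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\gf}{\mathcal{G}}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\title{Rainbow antichains in the Boolean cube:\\ colorings with large color classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

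\begin{document}

\maketitle

\begin{abstract}
Let $\ff_1,\ldots,\ff_\ell$ be pairwise disjoint families of subsets of an $n$-element set, and assume that no $k$ sets taken from $k$ different families form an antichain. How large can the smallest family be? For $\ell=k$, Patk\'os showed that the answer is $2^{(1/2+o(1))n}$. We determine the order of magnitude for all fixed $\ell\ge k\ge2$: it is $2^{n/q}$, where $q=\lceil \ell/(k-1)\rceil$. For $\ell=k$ we also show that the factor in front of $2^{n/2}$ lies asymptotically between $\sqrt{(k-1)/2}$ and $k$.

The general upper bound follows from a statement about products. From any $\ell$ non-empty families one can pick one set each so that, whenever $r$ of the picked sets form a chain, the product of the sizes of their families is at most $(\ell+1)^{O(r)}2^n$.
\end{abstract}

\section{Introduction}

A collection of sets is an \textit{antichain} if none of its members contains another. When sets are colored, an antichain is called \textit{rainbow} if its members all have different colors. It is easy to color subsets of $\{1,\ldots,n\}$ so that the color classes are exponentially large and there is no rainbow antichain of size two. Fix a set $M$ of size $n/2$, color its proper subsets red and its proper supersets blue, and leave the remaining sets uncolored. Both classes have about $2^{n/2}$ members.

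Systems of families in which sets from different families are always comparable go back to Ahlswede and Zhang~\cite{AZ}. Larger rainbow antichains were considered by Chang, Gerbner, Li, Methuku, Nagy, Patk\'os and Vizer~\cite{Chang} in their study of Ramsey problems for posets. Let $F(n,k)$ be the largest possible size of the smallest color class in a $k$-coloring of all subsets of $\{1,\ldots,n\}$ with no rainbow antichain of size $k$. Let $f(n,k)$ be the same quantity when sets may be left uncolored. The values $f(n,2)$ and $F(n,3)$ were found exactly in~\cite{Chang}, and Patk\'os determined the exponent for every $k$.

\begin{theorem}[\cite{Patkos}]\label{thm:patkos}
For every fixed $k\ge3$, both $f(n,k)$ and $F(n,k)$ are equal to $2^{(1/2+o(1))n}$.
\end{theorem}

This leaves the order of magnitude open, and in particular the question of whether the example above is optimal up to a factor depending only on $k$.

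Upper bounds of this kind can be obtained by picking one set of each color independently at random. Alon and Frankl~\cite{AF} showed that large families contain few comparable pairs. Alon, Das, Glebov and Sudakov~\cite{ADGS} proved that if $|\aaa||\bb|=n^d2^n$, then $A\subset B$ holds for at most a $2^{-\Omega(d)}$ fraction of the pairs $(A,B)\in\aaa\times\bb$. Together with the union bound, this gives $f(n,k)\le n^{O(\log k)}2^{n/2}$.

The polynomial factor cannot be removed in this way. Let $\aaa$ consist of the sets with at most one element outside $M$, and let $\bb$ consist of the supersets of $M$. For a suitable size of $M$, both families have $\Theta(\sqrt n\,2^{n/2})$ members, and yet at least half of the pairs are comparable.

We remove this factor by picking the sets in a strongly dependent way. The same argument handles the more general version of the question, introduced in~\cite{Patkos}, in which there are more colors than sets in the forbidden antichain.

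\subsection{Notation}

We write $[n]=\{1,\ldots,n\}$ and use $2^X$ for the power set of $X$. The sign $\subset$ allows equality. Logarithms are binary, and $h(p)=-p\log p-(1-p)\log(1-p)$ is the entropy function. The complement of an event $S$ is $\overline S$, and its indicator is $\one_S$. A \textit{transversal} of families $\ff_1,\ldots,\ff_\ell$ is a sequence $(A_1,\ldots,A_\ell)$ with $A_i\in\ff_i$.

\begin{definition}
A {\em partial $\ell$-coloring} of $2^{[n]}$ is a sequence of pairwise disjoint families $\ff_1,\ldots,\ff_\ell\subset2^{[n]}$. A {\em rainbow antichain of size $k$} consists of $k$ pairwise incomparable sets that belong to $k$ different families of the sequence.
\end{definition}

\subsection{Problem statement and results}

Our subject is the following question.

\begin{problem}\label{problem}
Let $\ell\ge k\ge2$. Find the maximum $f(n,\ell,k)$ of $\min_i|\ff_i|$ over all partial $\ell$-colorings of $2^{[n]}$ with no rainbow antichain of size $k$.
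\end{problem}

Thus $f(n,k)=f(n,k,k)$. Our main theorem answers Problem~\ref{problem} up to a factor that does not depend on $n$ and is polynomial in the number of colors.

\begin{theorem}\label{thm:main}
Let $\ell\ge k\ge2$ and put $q=\lceil\ell/(k-1)\rceil$. For every $n\ge1$,
\[
\left\lfloor\frac{2^{\lfloor n/q\rfloor}-1}{k-1}\right\rfloor\le f(n,\ell,k)\le(\ell+1)^{360}\,2^{n/q}.
\]
\end{theorem}

In particular, the error term in the exponent in Theorem~\ref{thm:patkos} is not needed.

\begin{corollary}\label{cor:order}
For every fixed $k\ge3$, both $f(n,k)$ and $F(n,k)$ are $\Theta(2^{n/2})$.
\end{corollary}

We have not tried to optimize the number $360$. For $\ell=k$ and large $n$, a second argument gives a much better factor.

\begin{theorem}\label{thm:diagonal}
For every fixed $k\ge2$,
\[
\left(\sqrt{\tfrac{k-1}{2}}-o(1)\right)2^{n/2}\le f(n,k)\le\big(k+o(1)\big)2^{n/2}.
\]
\end{theorem}

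So the factor does grow polynomially with $k$, although we do not determine the exponent. The lower bounds in both theorems come from simple constructions, for which we claim no novelty (cf.~\cite{AZ,Chang,Patkos}). Our contribution is the upper bounds. The one in Theorem~\ref{thm:main} is derived from the next result, in which the families need not be disjoint or of equal size.

\begin{theorem}\label{thm:chains}
Any non-empty families $\ff_1,\ldots,\ff_\ell\subset2^{[n]}$ have a transversal $(A_1,\ldots,A_\ell)$ with the following property. If $i_1,\ldots,i_r$ are distinct and $A_{i_1}\subset\ldots\subset A_{i_r}$, then
\[
\prod_{s=1}^r|\ff_{i_s}|\le(\ell+1)^{240(r+1)}\,2^n.
\]
\end{theorem}

Section~\ref{sec:tools} sets up the random process that we use, and Section~\ref{sec:sketch} outlines the argument. The constructions are given in Section~\ref{sec:lower}. Theorem~\ref{thm:chains} and the upper bounds are proved in Section~\ref{sec:upper}. In all asymptotic statements, $k$ and $\ell$ are fixed and $n$ grows.

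\section{Tools}\label{sec:tools}

\subsection{Choosing a transversal element by element}\label{sec:process}

Given finitely many non-empty families $\ff_i\subset2^{[n]}$, we build a random transversal in $n$ steps. At step $t$ we decide, for all $i$ simultaneously, whether $t\in A_i$.

Let $\ff_i^{t-1}$ be the family of those members of $\ff_i$ that agree with the first $t-1$ decisions about $A_i$, and let $p_i$ be the proportion of them that contain $t$. We choose values $v_i\in\{0,1\}$, where $v_i=1$ means that $t\in A_i$. A \textit{rule} prescribes the joint distribution of the $v_i$ as a function of the $p_i$. It must never choose a value that makes some $\ff_i^t$ empty. Put
\[
z_i=\frac{|\ff_i^{t-1}|}{|\ff_i^t|}=
\begin{cases}1/p_i&\text{if }v_i=1,\\ 1/(1-p_i)&\text{if }v_i=0.\end{cases}
\]
We add a superscript $t$ to these quantities when the step has to be specified. Since $\ff_i^n=\{A_i\}$, every outcome satisfies
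\begin{equation}\label{eq:telescope}
\prod_{t=1}^nz_i^t=|\ff_i|.
\end{equation}

At a given step, we call the index $i$ \textit{low} if $p_i\le1/2$ and \textit{high} otherwise. Its \textit{majority value} is $0$ if it is low and $1$ if it is high. The other value is its \textit{minority value}. Put $m_i=\min\{p_i,1-p_i\}$, and let $E_i$ be the event that $v_i$ is the minority value. Whenever we discuss a single step, probabilities and expectations are conditioned on the previous steps.

\begin{claim}\label{claim:single}
If $\PP(E_i)\le m_i$, then $\EE z_i\le2$, $\EE\log z_i\le h(m_i)$ and $\EE\log^2z_i\le3$.
\end{claim}

\begin{proof}
If $m_i=0$, then $z_i=1$. Otherwise $z_i=1/m_i$ on $E_i$, and $z_i=1/(1-m_i)\le1/m_i$ outside $E_i$. Hence all three expectations are largest when $\PP(E_i)=m_i$. In that case the first equals $2$, the second equals $h(m_i)$, and the third is at most $m_i\log^2(1/m_i)+1\le3$.
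\end{proof}

The next fact follows by conditioning on the first $n-1$ steps and using induction.

\begin{claim}\label{claim:product}
For $t\in[n]$, let $u^t\ge0$ be a random variable determined by the first $t$ steps, whose expectation given the first $t-1$ steps is at most $1$. Then $\EE\prod_tu^t\le1$.
\end{claim}

Coupling measures one coordinate at a time is a classical idea of Knothe and Rosenblatt. Gozlan, Roberto, Samson and Tetali~\cite{GRST} and Halikias, Klartag and Slomka~\cite{HKS} gave coupling proofs of the four functions theorem of Ahlswede and Daykin~\cite{AD} and of related inequalities. The monotone move in Section~\ref{sec:second} is a coupling of this kind. Our use of a sum of multiplicative weights is in the spirit of Erd\H os and Selfridge~\cite{ES}.

\subsection{Chains and antichains}

We also need the following standard fact.

\begin{proposition}[Mirsky~\cite{Mirsky}]\label{prop:mirsky}
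A finite poset with no chain of $q$ elements is a union of at most $q-1$ antichains.
\end{proposition}

\section{Sketch of the proof of Theorem~\ref{thm:main}}\label{sec:sketch}

Suppose that all color classes are much larger than $2^{n/q}$. Then Theorem~\ref{thm:chains} gives a transversal with no chain of $q$ sets, and Proposition~\ref{prop:mirsky} finds an antichain of size $k$ in it. So the work lies in Theorem~\ref{thm:chains}.

Consider first the extreme situation in which every member of $\ff_s$ is contained in every member of $\ff_{s+1}$, for $s=1,\ldots,r-1$. Let $X_s$ and $Y_s$ be the sizes of the down-closure and the up-closure of $\ff_s$. The Harris--Kleitman inequality~\cite{Harris,Kleitman} gives $X_sY_s\ge2^n|\ff_s|$. The containments give $X_sY_{s+1}\le2^n$, and trivially $Y_1,X_r\le2^n$. Multiplying these inequalities, we get $\prod_s|\ff_s|\le2^n$.

We want to repeat this computation when only the chosen sets are nested. To do so, we replace the sizes of the closures by weights $X_i,Y_i$ that accumulate while $A_i$ is being built and always satisfy $X_iY_i=2^n|\ff_i|$. We then look for a rule under which it is unlikely that $A_i\subset A_j$ while $X_iY_j$ is much larger than $2^n$.

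For a single pair one could make $v_i$ and $v_j$ as different as possible. The difficulty is that one rule has to serve all ordered pairs at once. Independent choices fail because of rare values: if $p_i$ is tiny and $v_i=1$, then $X_i$ jumps, and the jump has to be paid for by destroying the possible containments $A_i\subset A_j$. Our rule therefore makes every family with $p_j$ near $1/2$ take the opposite value whenever some family takes a rare one. It also makes rare values of different families unlikely to occur together.

\section{Proof of the lower bounds}\label{sec:lower}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Put $s=\lfloor n/q\rfloor$, and for $j\in[q]$ let
\[
\bb_j=\big\{A:[(j-1)s]\subsetneq A\subset[js]\big\}.
\]
These $q$ blocks are disjoint, each has $2^s-1$ members, and sets from different blocks are comparable. Since $\ell\le q(k-1)$, we can assign the colors to the blocks so that each block receives at most $k-1$ of them. Divide each block as evenly as possible among its colors. Any $k$ sets of different colors meet two blocks, so they do not form an antichain.
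\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:diagonal}]
Put $b=k-1$ and $d=\lfloor\sqrt n\rfloor$, and let $s$ be an integer nearest to $(n-\log b)/2$. The numbers $b2^s$ and $2^{n-s}$ have product $b2^n$ and differ by a factor of at most $2$. Hence both are at least $\sqrt{b/2}\cdot2^{n/2}$.

For large $n$, take $s$-element sets $M_1,\ldots,M_b\subset[n]$ that share $s-d$ elements and are otherwise pairwise disjoint. For $j\in[b]$, let $\ff_j$ consist of the sets that properly contain $M_j$ and contain no other $M_i$. Let $\ff_k=\bigcup_j2^{M_j}$. These $k$ families are disjoint, and
\[
|\ff_j|\ge(1-b2^{-d})2^{n-s}-1\quad(j\in[b]),\qquad|\ff_k|\ge(1-b2^{-d})\,b2^s.
\]
In any transversal, $A_k\subset M_j\subset A_j$ for some $j\in[b]$. So there is no rainbow antichain of size $k$.
\end{proof}

\section{Proof of the upper bounds}\label{sec:upper}

\subsection{One step}

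Consider one step of the process from Section~\ref{sec:process}. Define
\[
(x_i,y_i)=\begin{cases}(z_i,\,2)&\text{if $i$ is low},\\ (2,\,z_i)&\text{if $i$ is high}.\end{cases}
\]
For $i\ne j$, put $W_{ij}=x_iy_j/2$, and let $S_{ij}$ be the event that $v_i=1$ and $v_j=0$. Note that $A_i\subset A_j$ if and only if $S_{ij}$ occurs at no step.

\begin{lemma}\label{lemma:step}
There is a rule such that, for any values of the $p_i$ and all $i\ne j$,
\[
\EE\big[W_{ij}^{1/120}\,\one_{\overline{S_{ij}}}\big]\le1.
\]
\end{lemma}

\begin{proof}
Call $i$ \textit{balanced} if $m_i\ge1/5$. If $m_i>0$, let the \textit{rank} of $i$ be the integer $\rho\ge1$ with $2\cdot4^{-\rho-1}<m_i\le2\cdot4^{-\rho}$.

The rule is as follows. With probability $2/3$, all indices take their majority values. With probability $1/6$ the low indices are declared \textit{active}, and with probability $1/6$ the high ones are. In these last two cases we proceed in three stages.
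\begin{itemize}
\item Choose an integer $R\ge1$ with $\PP(R=\rho)=2^{-\rho}$.
\item \textit{Select} each active index $i$ of rank $R$ independently with probability $2^{R-1}m_i$. This number is at most $2^{-R}$.
\item Give the minority value to the selected indices and to all balanced indices that are not active. Give the majority value to the rest.
\end{itemize}
An index with $m_i=0$ always receives its majority value, so this is a valid rule.

Let $T_i$ be the event that $i$ is selected. Then $\PP(T_i)=m_i/12$. If $i$ is not balanced, then $E_i=T_i$. If $i$ is balanced, then $\PP(E_i)=1/6+m_i/12\le m_i$. Thus Claim~\ref{claim:single} applies to every index. Moreover, if $i\ne j$ are both low or both high, and $i$ has rank $\rho$, then
\begin{equation}\label{eq:repulsion}
\PP(E_j\,|\,T_i)\le2^{-\rho}\le\min\big\{1/2,\sqrt{2m_i}\big\}.
\end{equation}

Fix $i\ne j$, and write $S=S_{ij}$, $\sigma=\PP(S)$ and $V=\sqrt{W_{ij}}$. By concavity, $V^{1/60}\le1+(V-1)/60$. It is therefore enough to prove that
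\begin{equation}\label{eq:goal}
\Delta:=\EE\big[(V-1)\one_{\overline S}\big]\le60\,\sigma.
\end{equation}
We will use the inequality $(1-m)^{-1/2}\le1+m$, which holds for $0\le m\le1/2$.

\medskip\noindent\textit{Case 1: $i$ and $j$ are both low or both high.}
If both are low, then $V=\sqrt{z_i}$ and $S=E_i\setminus E_j$. If both are high, the same is true with $i$ and $j$ interchanged. So it suffices to treat the first situation. We may assume that $m_i>0$, since otherwise $V=1$.

By~\eqref{eq:repulsion}, $\sigma\ge\PP(T_i)/2=m_i/24$. The event $\overline S$ is the union of $\overline{E_i}$ and $E_i\cap E_j$. On $\overline{E_i}$ we have $V-1\le m_i$, and on $E_i\cap E_j$ we have $V=m_i^{-1/2}$. If $i$ is balanced, the event $E_i\cap E_j$ contributes at most $(\sqrt5-1)m_i$ to $\Delta$. If $i$ is not balanced, then by~\eqref{eq:repulsion} it contributes at most
\[
\frac{m_i}{12}\cdot\sqrt{2m_i}\cdot m_i^{-1/2}<(\sqrt5-1)m_i.
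\]
Hence $\Delta\le\sqrt5\,m_i\le24\sqrt5\,\sigma\le60\,\sigma$.

\medskip\noindent\textit{Case 2: $i$ is high and $j$ is low.}
Here $V=\sqrt2$, and $S$ occurs whenever both indices take their majority values. So $\sigma\ge2/3$, while $\Delta\le\sqrt2-1$.

\medskip\noindent\textit{Case 3: $i$ is low and $j$ is high.}
Here $V=\sqrt{z_iz_j/2}$ and $S=E_i\cap E_j$. Both expressions are symmetric in $i$ and $j$. The events $T_i$ and $T_j$ are disjoint, because $i$ and $j$ are never active together.

Suppose that both indices are balanced. Then $T_i\cup T_j\subset S$, so $\sigma\ge1/30$. Outside $S$, one of $z_i,z_j$ is at most $2$ and the other is at most $5$. Hence $\Delta\le\sqrt5-1<2\le60\,\sigma$.

Suppose that exactly one index is balanced, say $j$. Then $E_i=T_i\subset E_j$, so $S=E_i$ and $\sigma=m_i/12$. Claim~\ref{claim:single} gives $\EE\sqrt{z_j}\le\sqrt2$, and $z_j\ge2$ on $S$. Therefore
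\[
\EE\big[\sqrt{z_j/2}\;\one_{\overline S}\big]\le1-\sigma.
\]
Outside $S$ we have $\sqrt{z_i}=(1-m_i)^{-1/2}\le1+m_i$. It follows that $\Delta\le m_i(1-\sigma)\le12\,\sigma$.

Finally, suppose that neither index is balanced. Then $E_i$ and $E_j$ are disjoint, so $S$ never occurs. We have $\EE[z_i\one_{E_i}]\le1/12$, and $z_i\le5/4$ outside $E_i$. The same holds for $j$. Thus
\[
2\,\EE V^2=\EE[z_iz_j]\le\Big(\frac54\Big)^2+2\cdot\frac1{12}\cdot\frac54<2.
\]
Consequently $\EE V\le1$ and $\Delta\le0$. This proves~\eqref{eq:goal} in all cases.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:chains} and~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:chains}]
Add the two families $\ff_0=\{\varnothing\}$ and $\ff_{\ell+1}=\{[n]\}$, and run the process for $\ff_0,\ldots,\ff_{\ell+1}$ with the rule from Lemma~\ref{lemma:step}. Put $X_i=\prod_tx_i^t$ and $Y_i=\prod_ty_i^t$. Since $x_iy_i=2z_i$ at every step, \eqref{eq:telescope} gives
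\begin{equation}\label{eq:XY}
X_iY_i=2^n|\ff_i|.
\end{equation}
At every step the index $0$ is low, the index $\ell+1$ is high, and $z_0=z_{\ell+1}=1$. Hence $X_0=Y_{\ell+1}=1$.

For $i\ne j$, Lemma~\ref{lemma:step} and Claim~\ref{claim:product} show that the random variable
\[
Z_{ij}=\big(2^{-n}X_iY_j\big)^{1/120}\,\one_{\{A_i\subset A_j\}}
\]
has expectation at most $1$. There are at most $(\ell+1)^2$ pairs $i\ne j$ with $0\le i\le\ell$ and $1\le j\le\ell+1$. Fix an outcome in which the sum of the $Z_{ij}$ over these pairs is at most $(\ell+1)^2$. In this outcome, each such pair satisfies
\begin{equation}\label{eq:link}
A_i\subset A_j\quad\Longrightarrow\quad X_iY_j\le(\ell+1)^{240}\,2^n.
\end{equation}

Now let $A_{i_1}\subset\ldots\subset A_{i_r}$ for distinct $i_1,\ldots,i_r\in[\ell]$. Put $i_0=0$ and $i_{r+1}=\ell+1$, which extends the chain by $\varnothing$ and $[n]$. By~\eqref{eq:XY} and~\eqref{eq:link},
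\[
2^{nr}\prod_{s=1}^r|\ff_{i_s}|=\prod_{s=1}^rX_{i_s}Y_{i_s}=\prod_{s=0}^rX_{i_s}Y_{i_{s+1}}\le(\ell+1)^{240(r+1)}\,2^{n(r+1)}.
\]
Dividing by $2^{nr}$ completes the proof.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Suppose that every class of a partial $\ell$-coloring has more than $(\ell+1)^{360}2^{n/q}$ members, and take the transversal from Theorem~\ref{thm:chains}. Its $\ell$ sets are distinct, because the classes are disjoint.

Since $\ell\ge k$, we have $q\ge2$, and so $360q\ge240(q+1)$. Thus the product of the sizes of any $q$ classes exceeds $(\ell+1)^{240(q+1)}2^n$, and the transversal contains no chain of $q$ sets. By Proposition~\ref{prop:mirsky}, it is a union of at most $q-1$ antichains. As $\ell>(q-1)(k-1)$, one of them has at least $k$ members. This gives a rainbow antichain of size $k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
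For $\ell=k\ge2$ we have $q=2$, so $f(n,k)=\Theta(2^{n/2})$. Clearly $F(n,k)\le f(n,k)$. For the lower bound on $F(n,k)$, take a partial $(k-1)$-coloring with no rainbow antichain of size $k-1$ in which every class has exactly $f(n,k-1)$ members. Give color $k$ to the remaining $2^n-O(2^{n/2})$ sets. The resulting coloring has no rainbow antichain of size $k$, so $F(n,k)\ge f(n,k-1)$ for large $n$.
\end{proof}

\subsection{A sharper rule for sets of size at most $n/2$}\label{sec:second}

The large power of $\ell$ above comes from the exponent $1/120$ in Lemma~\ref{lemma:step}. When $q=2$, we can afford the exponent $1$ for the pairs that matter, because all other pairs leave a lot of room.

\begin{proposition}\label{prop:second}
Let $\gf_1,\ldots,\gf_k\subset2^{[n]}$ be families of sets of size at most $n/2$, each with at least $2^{n/2}$ members. There is a random transversal $(A_1,\ldots,A_k)$ such that, for all $i\ne j$,
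\begin{itemize}
\item[(i)] $\PP(A_i\cap A_j=\varnothing)\le\dfrac{2^n}{|\gf_i||\gf_j|}+o(1)$,
\item[(ii)] $\PP(A_i\subset A_j)=o(1)$.
\end{itemize}
The terms $o(1)$ depend only on $n$.
\end{proposition}

\begin{proof}
Assume that $n\ge4$, and put $\delta=1/100$ and $\eta=n^{-1/2}$. We run the process from Section~\ref{sec:process} for $\gf_1,\ldots,\gf_k$. Put $\tilde p_i=p_i$ if $i$ is low and $\tilde p_i=1$ if $i$ is high. At each step we make one of two moves.
\begin{itemize}
\item With probability $1-\eta$ we make the \textit{monotone move}. We choose $\tau\in[0,1)$ uniformly and set $v_i=1$ exactly when $\tau<\tilde p_i$.
\item With probability $\eta$ we make the \textit{independent move}. Each index with $m_i\ge\delta$ independently receives the value $1$ with probability $p_i$ and the value $0$ otherwise. The other indices receive their majority values.
\end{itemize}
Under either move $\PP(E_i)\le m_i$. So Claim~\ref{claim:single} applies to each move separately, as well as to the whole step.

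\medskip\noindent\textit{Proof of (i).}
At a given step, let $H$ be the event that $v_i=v_j=1$, and put
\[
\sigma=\min\{\tilde p_i,\tilde p_j\},\qquad U=\tfrac12z_iz_j\one_{\overline H}.
\]
We claim that
\begin{equation}\label{eq:twobounds}
\PP(H)\ge\sigma/2\qquad\text{and}\qquad\EE U\le1+100\,\eta\sigma.
\end{equation}
The first inequality holds because the monotone move gives $H$ probability $\sigma$. For the second, we may assume by symmetry that $p_i\le p_j$.

Under the monotone move, the expectation of $U$ is at most $1$. Indeed, it equals $0$ if $p_i>1/2$, it equals $1/(2p_j)$ if $p_i\le1/2<p_j$, and it equals $1/2$ if $p_j=0$. In the remaining case $0<p_j\le1/2$, it equals
\[
\frac12\left(\frac{p_j-p_i}{(1-p_i)p_j}+\frac{1-p_j}{(1-p_i)(1-p_j)}\right)=\frac{2-p_i/p_j}{2-2p_i}\le1.
\]

Under the independent move, the expectation of $U$ is at most $1+100\,\sigma$. Indeed, if $p_i<\delta$, then $v_i=0$ and $\sigma=p_i$, and by Claim~\ref{claim:single} the expectation is at most $1/(1-p_i)\le1+2\sigma$. If $p_i\ge\delta$, then $\sigma\ge\delta$, and by independence and Claim~\ref{claim:single} it is at most $2\le1+100\,\sigma$. This proves~\eqref{eq:twobounds}.

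Let $D$ be the event that $A_i\cap A_j=\varnothing$, and put $\Sigma=\sum_t\sigma^t$. Each $\sigma^t$ is determined by the first $t-1$ steps. By~\eqref{eq:twobounds}, we may apply Claim~\ref{claim:product} to the variables $\one_{\overline H}\,e^{\sigma/2}$ and also to the variables $Ue^{-100\eta\sigma}$. Using~\eqref{eq:telescope}, we obtain
\[
\EE\big[\one_D\,e^{\Sigma/2}\big]\le1,\qquad\EE\big[\one_D\,e^{-100\eta\Sigma}\big]\le\frac{2^n}{|\gf_i||\gf_j|}.
\]
We use the first bound on the event $\Sigma>n^{1/4}$ and the second on its complement. This gives
\[
\PP(D)\le e^{-n^{1/4}/2}+e^{100n^{-1/4}}\,\frac{2^n}{|\gf_i||\gf_j|}.
\]
The last fraction is at most $1$, so (i) follows.

\medskip\noindent\textit{Proof of (ii).}
Call a step \textit{good} if $p_i\ge\delta$ and $p_j\le1-\delta$, and let $N$ be the number of good steps. Whether a step is good is determined by the previous steps. At a good step, the independent move produces $v_i=1$ and $v_j=0$ with probability at least $\delta^2$. Hence $\PP(S_{ij})\ge\eta\delta^2$ at such a step, and Claim~\ref{claim:product} gives
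\begin{equation}\label{eq:good}
\EE\big[\one_{\{A_i\subset A_j\}}\,e^{\eta\delta^2N}\big]\le1.
\end{equation}

It remains to show that $N$ is usually linear in $n$. At each step put
\[
\xi=\log z_i+\tfrac12\log z_j-v_j.
\]
By~\eqref{eq:telescope} and the assumptions on the families, every outcome satisfies
\begin{equation}\label{eq:score}
\sum_t\xi^t=\log|\gf_i|+\tfrac12\log|\gf_j|-|A_j|\ge\frac n4.
\end{equation}

We now bound the conditional expectation of $\xi$. Under each move, one of three things is true: $v_j=1$ with probability $p_j$; or $p_j>1/2$ and $v_j=1$ surely; or $p_j<\delta$ and $v_j=0$ surely. In all three situations $\EE[z_j4^{-v_j}]\le5/4$. By Jensen's inequality,
\[
\EE\big[\tfrac12\log z_j-v_j\big]\le\tfrac12\log\tfrac54<0.162.
\]
Together with Claim~\ref{claim:single}, this shows that $\EE\xi\le2$ at every step. At a step that is not good we have a better bound. If $p_i<\delta$, then $\EE\xi\le h(\delta)+0.162<0.245$. If $p_j>1-\delta$, then $v_j=1$ surely, and so
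\[
\EE\xi\le1+\tfrac12\log\tfrac1{1-\delta}-1<0.245.
\]
Therefore the conditional expectations of the $\xi^t$ sum to at most $0.245\,n+2N$.

By Claim~\ref{claim:single}, the conditional second moments of the $\xi^t$ are bounded by an absolute constant. The differences between the $\xi^t$ and their conditional expectations are uncorrelated, so their sum has mean $0$ and variance $O(n)$. By Chebyshev's inequality, this sum is at most $0.001\,n$ with probability $1-O(1/n)$. In that event \eqref{eq:score} gives $N\ge n/500$. Combining this with~\eqref{eq:good}, we conclude that
\[
\PP(A_i\subset A_j)\le O(1/n)+e^{-\eta\delta^2n/500}=o(1).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:diagonal}}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:diagonal}]
Fix $\eps>0$, and suppose that every class of a partial $k$-coloring has at least $(k+\eps)2^{n/2}$ members. We show that for large $n$ there is a rainbow antichain of size $k$.

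Let $I$ be the set of those $i$ for which at least half of the members of $\ff_i$ have size at most $n/2$, and let $J=[k]\setminus I$. Define
\begin{align*}
\gf_i&=\{A\in\ff_i:|A|\le n/2\}&&\text{for }i\in I,\\
\gf_j&=\{[n]\setminus B:B\in\ff_j,\ |B|>n/2\}&&\text{for }j\in J.
\end{align*}
Each of these families consists of sets of size at most $n/2$ and has at least $\frac{k+\eps}2\,2^{n/2}\ge2^{n/2}$ members. Take the random transversal from Proposition~\ref{prop:second}. Call it \textit{bad} if $A_i\cap A_j=\varnothing$ for some $i\in I$ and $j\in J$, or if $A_i\subset A_j$ for some distinct $i,j\in[k]$. The probability that it is bad is at most
\[
|I||J|\cdot\frac4{(k+\eps)^2}+o(1)\le\frac{k^2}{(k+\eps)^2}+o(1),
\]
which is less than $1$ for large $n$.

Fix a transversal that is not bad. Put $B_i=A_i$ for $i\in I$ and $B_j=[n]\setminus A_j$ for $j\in J$. Then $(B_1,\ldots,B_k)$ is a transversal of $\ff_1,\ldots,\ff_k$. Two of its sets whose indices both lie in $I$, or both lie in $J$, are incomparable, since taking complements preserves incomparability. For $i\in I$ and $j\in J$, we have $B_i\not\subset B_j$ because $A_i\cap A_j\ne\varnothing$, and $B_j\not\subset B_i$ because $|B_j|>n/2\ge|B_i|$. Thus $B_1,\ldots,B_k$ form a rainbow antichain.
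\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} R. Ahlswede and D. E. Daykin, An inequality for the weights of two families of sets, their unions and intersections, \textit{Z. Wahrsch. Verw. Gebiete} 43 (1978), 183--185.

\bibitem{AZ} R. Ahlswede and Z. Zhang, On cloud-antichains and related configurations, \textit{Discrete Math.} 85 (1990), 225--245.

\bibitem{ADGS} N. Alon, S. Das, R. Glebov and B. Sudakov, Comparable pairs in families of sets, \textit{J. Combin. Theory Ser. B} 115 (2015), 164--185.

\bibitem{AF} N. Alon and P. Frankl, The maximum number of disjoint pairs in a family of subsets, \textit{Graphs Combin.} 1 (1985), 13--21.

\bibitem{Chang} F.-H. Chang, D. Gerbner, W.-T. Li, A. Methuku, D. T. Nagy, B. Patk\'os and M. Vizer, Rainbow Ramsey problems for the Boolean lattice, arXiv preprint (2018); \textit{Order} 39 (2022).

\bibitem{ES} P. Erd\H os and J. L. Selfridge, On a combinatorial game, \textit{J. Combin. Theory Ser. A} 14 (1973), 298--301.

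\bibitem{GRST} N. Gozlan, C. Roberto, P.-M. Samson and P. Tetali, Transport proofs of some discrete variants of the Pr\'ekopa--Leindler inequality, \textit{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 22 (2021).

\bibitem{HKS} D. Halikias, B. Klartag and B. A. Slomka, Discrete variants of Brunn--Minkowski type inequalities, \textit{Ann. Fac. Sci. Toulouse Math.} 30 (2021).

\bibitem{Harris} T. E. Harris, A lower bound for the critical probability in a certain percolation process, \textit{Proc. Cambridge Philos. Soc.} 56 (1960), 13--20.

\bibitem{Kleitman} D. J. Kleitman, Families of non-disjoint subsets, \textit{J. Combin. Theory} 1 (1966), 153--155.

\bibitem{Mirsky} L. Mirsky, A dual of Dilworth's decomposition theorem, \textit{Amer. Math. Monthly} 78 (1971), 876--877.

\bibitem{Patkos} B. Patk\'os, On colorings of the Boolean lattice avoiding a rainbow copy of a poset, \textit{Discrete Appl. Math.} 276 (2020), 108--114.

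\end{thebibliography}

\end{document}
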